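\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ov}{\overline}

\begin{document}
\title{Simultaneous non-vanishing of Dirichlet $L$-functions\\ for almost all prime moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bui, Florea and Milinovich showed under GRH that four Dirichlet $L$-functions are simultaneously non-zero at $1/2+it$ for a positive proportion of twists modulo a large prime $q$. We prove this unconditionally for all primes outside a set with counting function $O(x^{1-\delta})$. The set does not depend on the four characters or on $t$. For almost all primes $q$ we also treat five $L$-functions, again unconditionally, and obtain $\gg q(\log q)^{-80}$ non-vanishing twists.
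\end{abstract}
\maketitle

\section{Introduction}

No Dirichlet $L$-function is expected to vanish at $s=1/2$. For a large prime modulus $q$, Balasubramanian and Murty \cite{BM} proved non-vanishing for a positive proportion of characters. Iwaniec and Sarnak \cite{IS} reached the proportion $1/3$, and Khan, Mili\'cevi\'c and Ngo \cite{KMN} reached $5/13$.

Simultaneous non-vanishing is harder. Zacharias \cite{Z} showed that three values $L(1/2,\chi\chi_j)$ are non-zero for a positive proportion of $\chi$ modulo $q$. Bui, Florea and Milinovich \cite{BFM} did the same for four values $L(1/2+it,\chi\chi_j)$ under the Generalized Riemann Hypothesis (GRH). Their $\chi_j$ are even, with square-free and pairwise coprime conductors, and the conductors and $|t|$ are bounded by small powers of $q$. Without GRH they obtain, for fixed $\chi_j$ and $t$, only $q^{1/3-\varepsilon}$ characters. The sequel \cite{BFM2} also assumes GRH. More is known after summing over moduli, as in \cite{CLMR,LLL,RY}, but those sums are dominated by composite moduli and give no information about a typical prime.

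We remove GRH for all but a thin set of primes. No condition on parity or square-freeness is needed.

\begin{thm}\label{main}
For every sufficiently small $\delta>0$ there are $c>0$ and a set $\mathcal E$ of primes, with $\#\{q\in\mathcal E:q\le x\}\ll x^{1-\delta}$, having the following property. Let $q\notin\mathcal E$ be prime, let $|t|\le q^\delta$, and let $\chi_1,\dots,\chi_4$ be distinct primitive characters of conductors at most $q^\delta$. Suppose that the conductors are pairwise coprime or, more generally, that
\begin{equation}\label{star}
L(s,\chi_i\ov{\chi_j})\text{ has a real zero exceeding }1-\frac1{\sqrt\delta\log q}\text{ for at most one pair }i<j.
\end{equation}
Then
\[
\#\Big\{\chi\ (\mathrm{mod}\ q)\text{ even primitive}:\ \prod_{j=1}^4L(\tfrac12+it,\chi\chi_j)\ne0\Big\}\ge cq.
\]
\end{thm}

Condition \eqref{star} holds for any fixed characters once $q$ is large. In general, the Landau--Page theorem shows that it can fail only if two disjoint pairs have quotients induced by the same real character with a Landau--Siegel zero. This is impossible for pairwise coprime conductors. The recent preprints \cite{G,O} exclude Landau--Siegel zeros, so that \eqref{star} would always hold, but we do not use them.

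We can also go beyond four $L$-functions. We know of no earlier result for five prescribed $L$-functions and prime moduli, even under GRH.

\begin{thm}\label{five}
Fix primitive characters $\chi_1,\dots,\chi_5$ and $t\in\mathbb R$. For all but $O(x(\log x)^{-4/3})$ primes $q\le x$,
\[
\#\Big\{\chi\ (\mathrm{mod}\ q)\text{ even primitive}:\ \prod_{j=1}^5L(\tfrac12+it,\chi\chi_j)\ne0\Big\}\gg\frac q{(\log q)^{80}}.
\]
\end{thm}

We have not been able to show that $\mathcal E$ is finite, nor to get a positive proportion in Theorem \ref{five}. Also, our $\delta$ is not computed, whereas the ranges in \cite{BFM} are explicit.

There are three ingredients. Let $Q$ be large and $q\in[Q,2Q]$ be prime. Write $\E_q$ for the average over such primes and $\E_\chi$ for the average over even primitive $\chi$ modulo $q$. Let $X$ be the completely multiplicative function whose values at primes are independent and uniform on the unit circle. Let $r\in\{4,5\}$, let $\chi_1,\dots,\chi_r$ be distinct primitive characters of conductors $D_j$, and put $s_0=\frac12+it$ and $L_j=L(s_0,\chi\chi_j)$. For $S\subset\{1,\dots,r\}$ write
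\[
[z_j]_S=\prod_{j\notin S}z_j\prod_{j\in S}\ov{z_j},\qquad D_S=\prod_{j\in S}D_j,\qquad S_0=\{r-1,r\},
\]
and define the convergent Euler product
\[
\mathcal D_S(\ell,\ell')=\lim_{x\to\infty}\E_X\,X(\ell)\ov{X(\ell')}\Big[\prod_{p\le x}\big(1-X(p)\chi_j(p)p^{-s_0}\big)^{-1}\Big]_S.
\]

\begin{thm}\label{twisted}
There are numbers $\theta_S$ of modulus $1$, independent of $\ell,\ell'$, with $\theta_{S_0}=1$, such that
\[
\mathcal R=\E_\chi\,\chi(\ell)\ov\chi(\ell')[L_j]_{S_0}-\sum_{|S|=2}\theta_S\mathcal D_S(\ell D_S,\ell'D_{S_0})
\]
satisfies the following bounds.
\begin{enumerate}
\item If $r=4$, then $\E_q\sup|\mathcal R|\ll Q^{-10\kappa_0}$ for an absolute $\kappa_0>0$. The supremum is over all data with $D_j,|t|,\ell,\ell'\le Q^{\kappa_0}$.
\item If $r=5$ and $\chi_j,t,\ell,\ell'$ are fixed, then $\E_q|\mathcal R|\ll(\log Q)^{-1/3}$.
\end{enumerate}
\end{thm}

For the characters considered there, \cite[Theorem 1.3]{BFM} gives a formula like (1) for every prime. In the next two statements $r=4$, $\eta>0$ is sufficiently small, $\delta=\eta^4$, and $M_j$ is the mollifier \eqref{Mj}. Both hold for all but $O_\eta(Q^{1-\delta})$ primes $q\in[Q,2Q]$, simultaneously for all data with $D_j,|t|\le q^\delta$.

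\begin{thm}\label{ub}
If $\mathcal N$ is any set of characters and $\rho=\E_\chi\mathbf 1_{\mathcal N}$, then
\[
\E_\chi\mathbf 1_{\mathcal N}\prod_{j=1}^4|L_jM_j|=O(\eta^{1/2})+O_\eta(\rho^{1/8}).
\]
\end{thm}

\begin{thm}\label{lb}
Assume \eqref{star}, and label the characters so that the exceptional pair, if any, is $\{1,2\}$. Then $|\E_\chi[L_jM_j]_{S_0}|\ge c_0$ for an absolute constant $c_0>0$.
\end{thm}

\subsection{Some ideas of proof}
The main use of GRH in \cite{BFM} is to bound a mollified sixth moment. This shows that the fourth moment is not carried by a sparse set of characters. Theorem \ref{ub} is our substitute.

For distinct characters, the sum of $\chi_1(m)\chi_2(n)e(\alpha mn)$ over a smooth square box has square-root cancellation for every $\alpha$. As in the classical use of Wilton's bound for cusp forms, Parseval's identity then controls off-diagonal terms on average. For almost all $q$ this bounds a mixed sixth moment of sums slightly shorter than $\sqrt q$. To reach $\sqrt q$ we extract a factor of intermediate size, an idea taken from Matom\"aki and Radziwi{\l}{\l} \cite{MR}. Integers with no such factor contribute little to the fourth moment. As in \cite{BFM,LR}, the mollifier is a truncated Euler product.

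For five $L$-functions, a range remains in which bilinear forms in $\Kl_3$ appear. They are much longer than those treated in \cite{KMS}, and we must beat the bound given by unitarity. We compare a trace with a multiplicity, in the manner of Sarnak and Xue \cite{SX}; group-theoretic methods for $\Kl_2$ appear in \cite{P,Sh}. The saving is less than a power of $q$, which is why we cannot use a long mollifier there.

Section \ref{sec2} contains the estimates on average over $q$. Theorems \ref{ub}, \ref{twisted} and \ref{lb} are proved in Sections \ref{sec3}, \ref{sec4}--\ref{sec5} and \ref{sec6}, and the main theorems in Section \ref{sec7}. The bilinear estimate is in the appendix.

\subsection{Notation}
We put $\LL=\log Q$. The letter $C$ denotes absolute constants, not always the same, and $Q$ is large in terms of all fixed parameters. A Dirichlet polynomial in $\chi$ can also be evaluated at $X$, and $\|\cdot\|_{k,\chi}$, $\|\cdot\|_{k,X}$ denote the two $L^k$ norms. Let $\epsilon(\chi)$ be the normalized Gauss sum, and let $\Kl_k(n)=q^{(1-k)/2}\sum_{x_1\cdots x_k\equiv n}e((x_1+\dots+x_k)/q)$. By Deligne's theorem $|\Kl_k|\le k$. For $q\nmid mn$ and $k\ge1$,
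\begin{align}
\E_\chi\chi(m)\ov\chi(n)&=\tfrac{q-1}{q-3}\mathbf 1_{m\equiv\pm n\ (q)}-\tfrac2{q-3},\label{orth}\\
\E_\chi\epsilon(\chi)^k\ov\chi(n)&=\tfrac{q-1}{q-3}\,q^{-1/2}\big(\Kl_k(n)+\Kl_k(-n)\big)+O(q^{-1-k/2}).\label{gauss}
\end{align}

\section{Averaging over the modulus}\label{sec2}

\subsection{Blocks}
Let $1\le Z\le Q^{1/10}$. A \emph{block} of length $N$ is a sum $A=\sum_n\chi\psi(n)w(n)$. Here $N\ge1$ is a power of $2$, $\psi$ is primitive of conductor $D\le Z$, and $w$ is supported in $[N/2,2N]$ with $w^{(a)}\ll_aZ^aN^{-1/2-a}$. Blocks may depend on $q$. This dependence can be removed by Mellin inversion:
\begin{equation}\label{sep}
w(x)=N^{-1/2}w_0(x/N)\int_{\mathbb R}\tilde w(\tau)x^{i\tau}d\tau,\qquad\tilde w(\tau)\ll_a(1+|\tau|/Z)^{-a},
\end{equation}
where $w_0$ is a fixed smooth function supported in $[1/4,4]$.

Poisson summation and a dyadic partition give, for even primitive $\chi$,
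\begin{equation}\label{dual}
A=\epsilon(\chi\psi)\ov{A^*},\qquad A^*=\sum_H\Big(\frac H{N^*}\Big)^{1/2}\Big(1+\frac H{ZN^*}\Big)^{-10}A_H,\qquad N^*=\frac{qD}N,
\end{equation}
where $A_H$ is a block of length $H$ with the same $\psi$. The terms $H>Q^2$ contribute $O(Q^{-100})$ and are always discarded. We call $A^*$ a \emph{dual block} of length $N^*$. Recall that $\epsilon(\chi\psi)=\epsilon(\chi)\chi(D)\psi(q)\epsilon(\psi)$.

\begin{lem}\label{sup}
Consider two blocks with $\psi_1\ne\psi_2$ and $N_1\ge N_2$. For any $Z\geq1$ and all real $\alpha$,
\[
\sum_{m,n}\psi_1(m)\psi_2(n)w_1(m)w_2(n)e(\alpha mn)\ll Z^C(N_1/N_2)^{1/2}.
\]
\end{lem}
\begin{proof}
Let $D$ be the conductor of $\psi_1$. After Poisson summation in $m$, the modulus of the sum is
\[
D^{-1/2}\Big|\sum_{n,k\in\mathbb Z}\psi_2(n)\ov{\psi_1}(k)w_2(n)\widehat{w_1}(k/D-\alpha n)\Big|.
\]
The points $\mathbf v=(n/N_2,\,N_1(k/D-\alpha n))$ form a lattice of covolume at least $1/Z$. The weight is $(N_1/N_2)^{1/2}\Phi(\mathbf v)$, where $|\Phi|+|\nabla\Phi|\ll Z^C(1+|\mathbf v|)^{-4}$. Let $\mathbf v_0$ be a shortest non-zero lattice vector, of length $\lambda$. If $\lambda\ge1$, estimate trivially.

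Otherwise the lattice lies on lines parallel to $\mathbf v_0$ and spaced at least $1/(Z\lambda)$ apart. For $j\ne0$, the sum of $|\Phi|$ over the $j$th line is $\ll Z^C\lambda^{-1}(Z\lambda/j)^2$, which is acceptable. At the point $d\mathbf v_0$ the product of the characters is a constant times $\psi_2\ov{\psi_1}(d)$. This character is non-principal, so partial summation bounds the remaining line by $Z^C$.
\end{proof}

\subsection{Products of blocks}
Let $G=\chi(\ell)\prod_iA_i$ and $G'=\chi(\ell')\prod_jA'_j$, where $\ell,\ell'\le Z$ and each product consists of two or three blocks. Put $P=\prod N_i$ and $P'=\prod N'_j$, and put $N_3'=1$ if $G'$ has two blocks.

\begin{lem}\label{off}
Fix the lengths, all at most $Q^2$, with $N_1'\ge N_2'$. Then
\[
\E_q\sup\big|\E_\chi G\ov{G'}-\E_XG\ov{G'}\big|\ll\frac{(Z\LL)^C}Q\min\Big\{PP',\ (P+P')\frac{N_1'N_3'}{N_2'}\Big\}^{1/2}.
\]
The supremum is over $\ell,\ell'$, the weights, and all characters with $\psi_1'\ne\psi_2'$.
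\end{lem}
\begin{proof}
By \eqref{sep}, and by summing over $\ell,\ell'$ and the characters, it suffices to treat data independent of $q$. Write $G=\sum a_m\chi(m)$ and $G'=\sum b_n\chi(n)$, and put $\Sigma=\sup_\alpha|\sum b_ne(\alpha n)|$. Then $\sum|a_m|^2\ll\LL^C$, and by Lemma \ref{sup},
\[
\Sigma\ll Z^C\min(P',N_1'N_3'/N_2')^{1/2}.
\]
Also $\sum|a_m|\ll\sqrt P$, $\sum_{q\mid m}|a_m|\ll\sqrt P/q$ and $|\sum_{q\mid n}b_n|\le\Sigma$. So \eqref{orth} gives
\[
\E_\chi G\ov{G'}-\E_XG\ov{G'}\ll\frac{\sqrt P\,\Sigma}Q+\sum_\pm\sum_{h\ne0,\ q\mid h}|c_\pm(h)|,\qquad c_\pm(h)=\sum_{m\pm n=h}a_m\ov{b_n}.
\]
Here $|h|\ll Z(P+P')$, so each $h$ is divisible by $O(1)$ of the primes $q$. The average of the last sum is therefore $\ll Q^{-1}\LL\sum_\pm\sum_h|c_\pm(h)|$. Trivially $\sum_h|c_\pm(h)|\ll\sqrt{PP'}$. For the second bound, use Cauchy--Schwarz and Parseval's identity, which gives $\sum_h|c_\pm(h)|^2\le\Sigma^2\sum|a_m|^2$.
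\end{proof}

\begin{lem}\label{diag}
If $\psi_i\ne\psi_j'$ for all $i,j$, then $\E_XG\ov{G'}\ll Z^C(PP')^{-1/8}$, whatever the lengths.
\end{lem}
\begin{proof}
We have
\[
\sum_{\ell\prod n_i=\ell'\prod n_j'}\prod_i\frac{\psi_i(n_i)}{n_i^{s_i}}\prod_j\frac{\ov{\psi_j'}(n_j')}{(n_j')^{s_j'}}=\mathcal A(\mathbf s,\mathbf s')\prod_{i,j}L(s_i+s_j',\psi_i\ov{\psi_j'}).
\]
When all real parts are at least $3/8$, the Euler factors of $\mathcal A$ are $1+O(p^{-3/2})$ for $p\nmid\ell\ell'$ and $O(1)$ otherwise. The $L$-functions are entire. Apply Mellin inversion and move every contour to real part $3/8$.
\end{proof}

After multiplication by $\sqrt{PP'}$, the bounds in Lemmas \ref{off} and \ref{diag} increase with each length, at most quadratically. By \eqref{dual}, both lemmas therefore remain true when some blocks are replaced by dual blocks.

\section{Upper bounds for mollified moments}\label{sec3}

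\subsection{The mollifier}
Let $K\ge1$ be an integer and $1\le a<b$. Define
\[
M_j(s;a,b)=\sum_n\mu(n)\chi\chi_j(n)n^{-s},\qquad E_j(s;a,b)=\prod_{a<p\le b}\big(1-X(p)\chi_j(p)p^{-s}\big)^{-1}.
\]
Here $n$ is composed of primes in $(a,b]$ and, for every $i\ge0$, has at most $K+i$ prime factors in $I_i=(b^{e^{-i-1}},b^{e^{-i}}]$. In particular $n\le b^{3K}$.

\begin{lem}\label{model}
Let $2\le k\le64$.
\begin{enumerate}
\item For $\Re s\ge1/2$ we have $\|E_j(s;a,b)^{\pm1}\|_{k,X}\le\exp(C\sum_{a<p\le b}p^{-2\Re s})$. If $\Re s>1/2$, we may take $b=\infty$.
\item For large $b$ and $\Re s\ge1/2-1/\log b$ we have $\|E_j(s;1,b)/E_j(s_0;1,b)\|_{k,X}\ll(1+|s-s_0|\log b)^C$.
\item For $\Re s\ge1/2$ we have $\|E_j(s;a,b)M_j(s;a,b)-1\|_{k,X}\ll2^{-K}$.
\end{enumerate}
\end{lem}
\begin{proof}
For $|\alpha|\le0.9$ and $|\beta|\le2$, the variable $(1-\beta X(p))/(1-\alpha X(p))$ has mean $1$ and equals $1+O(|\alpha-\beta|)$. Its $k$th absolute moment is thus $1+O(|\alpha-\beta|^2)$. Multiplying over $p$ gives (1). It also gives (2), since $\sum_{p\le b}|p^{-s}-p^{-s_0}|^2\ll\log(2+|s-s_0|\log b)$.

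In (3), the product splits into independent factors indexed by $i$. The $i$th factor is the Taylor polynomial of degree $K+i$, evaluated at $z=1$, of
\[
\prod_{p\in I_i,\ p>a}\frac{1-zX(p)\chi_j(p)p^{-s}}{1-X(p)\chi_j(p)p^{-s}}.
\]
This function equals $1$ at $z=1$, and has norm $O(1)$ on $|z|=2$ because $\sum_{p\in I_i}1/p\ll1$. By Cauchy's formula, the $i$th factor differs from $1$ by $O(2^{-K-i})$ in norm. Now multiply over $i$.
\end{proof}

For the rest of this section take
\[
K=\lceil\log^2(1/\eta)\rceil,\qquad y_0=Q^{\eta^2},\qquad y=Q^{6\eta},\qquad y_1=Q^{1/K^2},
\]
and define
\begin{equation}\label{Mj}
M_j=M_j^0M_j^1,\qquad M_j^0=M_j(s_0;1,y_0),\qquad M_j^1=M_j(s_0;y_0,y).
\end{equation}
We also need $\Lambda_j(s)=M_j(s;y,y_1)=\sum_d\lambda(d)\chi\chi_j(d)d^{-s}$.

\subsection{Splitting the $L$-function}
Choose smooth $F,F_0$, supported in $(-1,\frac12+\eta]$ and $(-1,\frac12-4\eta]$ respectively, with $a$th derivatives $\ll_a\eta^{-a}$. We require that $F=1$ on $[0,\frac12+\frac\eta2]$ and that $f=F-F_0$ vanish on $(-\infty,\frac12-5\eta]$. Put
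\[
A_j(g,s)=\sum_n\chi\chi_j(n)n^{-s}g(\log n/\LL).
\]

\begin{lem}\label{afe}
There is a positive measure $\nu$ on $\{0\le\Re z\le1,\ |\Im z|\le y_0\}$, with $\int(1+\eta|z|)^ad\nu\ll_a\log(1/\eta)$ for all $a$, such that
\[
|L_j|\ll\int|A_j(F,s_0+z/\LL)|\,d\nu(z)+Q^{-10}.
\]
\end{lem}
\begin{proof}
Let $\Psi(z)=-\int_0^\infty F'(u)e^{uz}du$. For $\Re z\le0$ we have $\Psi(z)\ll_ae^{(1+\eta)\Re z/2}(1+\eta|z|)^{-a}$. Mellin inversion gives
\[
A_j(F,s_0)=L_j+\frac1{2\pi i}\int_{(-\LL)}L(s_0+z/\LL,\chi\chi_j)\Psi(z)\frac{dz}z.
\]
Apply the functional equation, whose factor at $s$ is $\ll(qD_j(1+|\Im s|))^{1/2-\Re s}$. The terms $n>\sqrt Q$ of the dual series contribute $O(Q^{-10})$, as we see by moving far to the left. We may therefore insert $F(\log n/\LL)$ and move to $z=-1+i\tau$. The integral is then
\[
\ll\int|A_j(F,s_0+(1+i\tau)/\LL)|\,|\Psi(-1+i\tau)|\,\frac{1+\eta|\tau|}{1+|\tau|}\,d\tau,
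\]
and the range $|\tau|>y_0$ may be discarded. Adding a unit mass at $z=0$ gives $\nu$.
\end{proof}

Write $A_j(F,s)=R_j(s)+Y_j(s)$, where
\[
R_j(s)=\sum_{d,m}\lambda(d)\chi\chi_j(dm)(dm)^{-s}f(\log(dm)/\LL).
\]
If $d\ne1$ here, then $d>y$, and so $F_0(\log m/\LL)=1$. Writing $f(u)=\int\hat f(\tau)e^{-iu\tau}d\tau$, we obtain
\begin{equation}\label{Y}
Y_j(s)=A_j(F_0,s)+\int\hat f(\tau)\big(1-\Lambda_j(s+i\tau/\LL)\big)A_j(F_0,s+i\tau/\LL)\,d\tau.
\end{equation}

\begin{lem}\label{small}
Let $s=s_0+z/\LL$ with $0\le\Re z\le1$. For $g\in\{F,F_0\}$,
\[
\|A_j(g,s)M_j^0\|_{6,X}\ll_\eta(1+|z|)^C,\qquad\|R_j(s)M_j\|_{4,X}\ll\eta^{1/7}(1+\eta|z|)^C.
\]
\end{lem}
\begin{proof}
Put $s_\tau=s_0+(2+i\Im z+i\tau)/\LL$. Fourier inversion applied to $g(u)e^{(2-\Re z)u}$ gives, at $X$,
\[
A_j(g,s)=\int\tilde g(\tau)E_j(s_\tau;1,\infty)\,d\tau
\]
with $\tilde g$ rapidly decreasing. The first bound follows from Lemma \ref{model}, on splitting the product at $y_0$.

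In the same way $R_j(s)=\int\tilde f(\tau)\Lambda_j(s_\tau)E_j(s_\tau;1,\infty)\,d\tau$, with $\tilde f(\tau)\ll_a\eta(1+\eta|\tau|)^{-a}$. Let $R'$ be the result of replacing $\Lambda_j(s_\tau)E_j(s_\tau;y,y_1)$ by $1$, and put $\Xi=1+\eta|z|$. Lemma \ref{model} gives
\[
\|(R_j(s)-R')M_j\|_{8,X}\ll2^{-K}(K\Xi)^C,\qquad\|R'M_j\|_{8,X}\ll(K\Xi)^C.
\]
Now $R'=\sum_nX(n)\chi_j(n)n^{-s}B_n$, where $n\le Q^{1/2+\eta}$ has no prime factor up to $y_1$, and
\[
B_n=\sum_{p\mid m\Rightarrow p\le y}X(m)\chi_j(m)m^{-s}f(\log(mn)/\LL).
\]
Fourier inversion applied to $f(u)e^{-(u-1/2)/(6\eta)}$, with Lemma \ref{model}(2) and (3), gives $\|B_nM_j\|_{2,X}\ll\Xi^C(n/\sqrt Q)^{1/\log y}$. The variables $X(n)$ are orthonormal and independent of the $B_nM_j$. By the upper bound sieve, $O(x/\log y_1)$ of these $n$ lie in $(1,x]$. Hence
\[
\|R'M_j\|_{2,X}^2\ll\Xi^C\sum_n\frac1n\Big(\frac n{\sqrt Q}\Big)^{2/\log y}\ll\Xi^C\Big(e^{-1/(6\eta)}+\frac{\log y}{\log y_1}\Big)\ll\eta K^2\Xi^C.
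\]
The inequality $\|\cdot\|_4\le\|\cdot\|_2^{1/3}\|\cdot\|_8^{2/3}$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{ub}}
By Markov's inequality, for all but $O(Q/Z)$ primes the bound of Lemma \ref{off} holds without $\E_q$, for all lengths at once, with a larger $C$. Use this with $Z_1=Q^{10K\eta^2}$ and $Z_2=Q^{7/K}$. This removes $O(Q^{1-\delta})$ primes, and we fix one of the others. All points below have the form $s_j=s_0+z_j/\LL$, with $0\le\Re z_j\le1$ and $|\Im z_j|\le2y_0$.

Take $g_j\in\{F,F_0\}$ and put $T_j=|A_j(g_j,s_j)M_j^0|$. For $a\ne b$, expand the mean squares of $T_aT_b$ and of $R_a(s_a)R_b(s_b)M_aM_b$ into twisted products of blocks. The twists are at most $Z_2$ and the lengths are $\ll Q^{1/2+\eta}$. So $\E_\chi$ may be replaced by $\E_X$ with error $O(Z_2^CQ^{-1/5})=o(1)$. Lemma \ref{small} and H\"older's inequality give
\begin{equation}\label{pairs}
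\|T_aT_b\|_{2,\chi}\ll_\eta\prod_j(1+|z_j|)^C,\qquad\E_\chi\prod_j|R_j(s_j)M_j|\ll\eta^{4/7}\prod_j(1+\eta|z_j|)^C.
\end{equation}

Next suppose that some $g_j$ is $F_0$, say $g_1$, and let $2\le a<b\le4$. In the mean square of $T_1T_aT_b$ the twists are at most $Z_1$, and $P,P'\ll Q^{3/2-2\eta}$. The three characters are distinct, so we may order the blocks with $N_1'\ge N_2'\ge N_3'$. Then $N_1'N_3'/N_2'\ll Q^{1/2+\eta}$, and the error is $O(Z_1^CQ^{-\eta/2})=o(1)$. Thus $\|T_1T_aT_b\|_{2,\chi}\ll_\eta\prod(1+|z_j|)^C$. Since
\[
T_1T_2T_3T_4=\prod_{2\le a<b\le4}(T_1T_aT_b)^{1/3}(T_aT_b)^{1/6},
\]
H\"older's inequality gives a bound of the same form for $\|T_1T_2T_3T_4\|_{4/3,\chi}$.

Let $U_j$ be $1$ or $1-\Lambda_j(s_j)$. The polynomial $(M_j^1U_j)^{16}$ has length less than $q/2$, so $\|M_j^1U_j\|_{32,\chi}\ll\|M_j^1U_j\|_{32,X}\ll_\eta1$ by Lemma \ref{model}. Therefore
\begin{equation}\label{UI}
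\E_\chi\mathbf 1_{\mathcal N}\prod_j|A_j(g_j,s_j)M_jU_j|\ll_\eta\rho^{1/8}\prod_j(1+|z_j|)^C.
\end{equation}

Finally, expand $\prod_j(|R_j|+|Y_j|)$. In every term other than $\prod|R_j|$, use $|R_j|\le|A_j(F,\cdot)|+|Y_j|$. After inserting \eqref{Y}, truncated at $|\tau|\le y_0$, these terms are covered by \eqref{UI}. The term $\prod|R_j|$ is covered by \eqref{pairs}. Integrating as in Lemma \ref{afe} gives the bound $O(\eta^{4/7}\log^4(1/\eta))+O_\eta(\rho^{1/8})$. \qed

\section{Proof of Theorem \ref{twisted} -- The main terms and the case $r=4$}\label{sec4}

Take $Z=Q^{3\kappa_0}$ if $r=4$, and $Z=O(1)$ if $r=5$. Put $\kappa=1/100$. By \cite[Theorem 5.3 and Proposition 5.4]{IK},
\begin{equation}\label{AFE}
L_j=\mathcal B_j+\theta_j\epsilon(\chi)\chi(D_j)\ov{\mathcal B_j},\qquad\mathcal B_j=\sum_n\frac{\chi\chi_j(n)}{n^{s_0}}V_j\Big(\frac n{\sqrt{qD_j}}\Big).
\end{equation}
Here $\theta_j$ and $V_j$ do not depend on $\chi$, and
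\[
|\theta_j|=1,\qquad V_j(x)=1+O(x^{1/6}),\qquad x^aV_j^{(a)}(x)\ll_{a,b}\big(1+x/\sqrt{1+|t|}\big)^{-b}.
\]
It follows that $[L_j]_{S_0}=\ov{\theta_{r-1}\theta_r\epsilon(\chi)^2\chi(D_{S_0})}\prod_jL_j$. Decompose each $\mathcal B_j$ into blocks, discarding those longer than $Q^{2/3}$. The moment becomes a sum of $O(\LL^r)$ terms, each given by choosing, for every $j$, a block in one of the two sums in \eqref{AFE}. Call a term \emph{short} if all its lengths are at most $Q^\kappa$, and \emph{long} otherwise.

\subsection{The short terms}
Let $S$ be the set of $j$ for which the second sum is chosen. If $|S|\ne2$, then \eqref{gauss} bounds the term by $Q^{-1/2+5\kappa/2}$.

If $|S|=2$, the Gauss sums cancel. By the first bound of Lemma \ref{off} we may pass to $\E_X$. We may then replace each $V_j$ by $1$, with error $O(Q^{-1/20})$, and add all the missing lengths by Lemma \ref{diag}. The completed sum is $\theta_S\mathcal D_S(\ell D_S,\ell'D_{S_0})$, with $\theta_S=\prod_{j\in S}\theta_j/\prod_{j\in S_0}\theta_j$. To see this, replace $s_0$ by $s_0+\varepsilon$, where the Euler product converges absolutely, and let $\varepsilon\to0$ using the uniformity of Lemma \ref{diag}. The total error is $\ll(Z\LL)^CQ^{-\kappa/10}$ on average.

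\subsection{The long terms}
By \eqref{dual}, the $j$th factor of a term can be written in two ways, up to a constant of modulus $1$. Its \emph{direct form} is $A$, and its \emph{conjugate form} is $\epsilon(\chi)\chi(D_j)\ov{A'}$. One of $A,A'$ is a block and the other is its dual. Up to factors $2Z$, their lengths are $Q^{u_j}$ and $Q^{v_j}$, where $u_j,v_j\ge0$ and $u_j+v_j=1$. In a long term some $v_j$ lies in $(\kappa,1-\kappa)$. Relabel so that $v_1\ge\dots\ge v_r$; then $v_1>\kappa$ and $u_r>\kappa$.

Use the conjugate form for $j=r-1,r$ and the direct form for the other $j$. The Gauss sums cancel, and the term takes the shape $\E_\chi G\ov{G'}$. Lemma \ref{diag} gives $\E_XG\ov{G'}\ll Z^CQ^{-\kappa/8}$. Apart from a factor $(Z\LL)^C$, the square of the bound in Lemma \ref{off} is
\begin{equation}\label{two}
\min\Big\{Q^{u_1+\dots+u_{r-2}-u_{r-1}-u_r},\ \ Q^{r-4-(v_1+\dots+v_{r-2})+v_{r-1}-v_r}+Q^{-2u_{r-1}}\Big\}.
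\end{equation}
If $u_{r-1}\le\kappa/4$, the first entry is at most $Q^{-\kappa/2}$. Otherwise $Q^{-2u_{r-1}}\le Q^{-\kappa/2}$. When $r=4$, the remaining summand is at most $Q^{-v_1}\le Q^{-\kappa}$. This proves part (1) for small $\kappa_0$.

\section{Proof of Theorem \ref{twisted} -- The case $r=5$}\label{sec5}

Put $\Delta=(\log\LL)^3/\LL$. We call a quantity \emph{negligible} if the average of its modulus over $q$ is $O_B(\LL^{-B})$ for every $B$. For $v_1\ge\dots\ge v_5$ let
\[
\sigma=v_1+v_2+v_3-v_4+v_5.
\]
The remaining summand in \eqref{two} is now $Q^{1-\sigma}$. So long terms with $\sigma>1+\Delta/2$ are negligible.

For coefficients independent of $q$, the large sieve gives
\begin{equation}\label{LS}
\E_q\E_\chi\Big|\sum_{n\le P}b_n\chi(n)\Big|^2\ll\LL\Big(1+\frac P{Q^2}\Big)\sum_n|b_n|^2.
\end{equation}
Using \eqref{sep}, and also \eqref{dual} when the length exceeds $Q^{2/3}$, we deduce that
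\begin{equation}\label{six}
\E_q\E_\chi|A|^6\ll\LL^9\quad\text{for every block }A,\qquad\E_q\E_\chi|L_j|^6\ll\LL^{15}.
\end{equation}

Write all five factors of each remaining term in conjugate form, and expand the dual blocks. By \eqref{dual}, \eqref{six} and H\"older's inequality, the pieces with $|\log H/\LL-v_j|>\Delta/10$ are negligible. We are left with bounded multiples of expressions
\[
\mathcal T=\E_\chi\,\epsilon(\chi)^3\chi(\ell_1)\ov\chi(\ell_2)\ov{A_1\cdots A_5},\qquad\ell_1,\ell_2\ll1.
\]
After renaming, $A_j$ is a block of length $N_j=Q^{v_j}$, where $v_1\ge\dots\ge v_5\ge0$, $\sigma\le1+\Delta$, and some $v_j$ lies in $(\kappa/2,1-\kappa/2)$. Each vector of lengths occurs $O((\Delta\LL)^5)$ times. Let $\kappa_1>0$ be a small absolute constant.

\subsection{The range $\sum v_j\ge2-\kappa_1$}
We have $\sum v_j=\sigma+2v_4$ and $v_1+v_2+v_5\le\sigma$. Hence $v_j=\frac12+O(\kappa_1)$ for $j\le4$, and $v_5=O(\kappa_1)$. In this subsection we ignore factors $Q^{O(\kappa_1)}$.

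Apply \eqref{dual} to $A_1,\dots,A_4$ and truncate as before. Absorb the variable of $A_5$ into $\ell_2$. One factor $\ov{\epsilon(\chi)}$ remains. By \eqref{gauss} it produces $q^{-1/2}e(\pm n\ell_1\ov{\ell_2}/q)$ with $n=n_1n_2n_3n_4$, and a total error $Q^{-1/2}$. Use $\ov{\ell_2}/q\equiv1/(q\ell_2)-\ov q/\ell_2\pmod1$, split each $n_j$ into classes modulo $\ell_2D_j$, and apply \eqref{sep}. It remains to bound $Q^{-1/2}\E_q|W_q|$, where
\[
W_q=\sum_nb_ne\Big(\pm\frac{n\ell_1}{q\ell_2}\Big),\qquad\sum_nb_nn^{i\tau}=B_1(\tau)\cdots B_4(\tau).
\]
Each $B_j$ is a smooth sum over a progression, independent of $q$, of length $Q^{1/2}$ and with coefficients of size $Q^{-1/4}$.

The argument $x=n\ell_1/(q\ell_2)$ has a fixed order of magnitude $T=Q^{1+O(\kappa_1)}$. For such $x$, Mellin inversion and the derivative tests give $e(\pm x)=\int\phi(\tau)x^{i\tau}d\tau$. Here $\phi\ll T^{-1/2}$, and $\phi\ll_a(T+|\tau|)^{-a}$ unless $|\tau|\asymp T$. For $|\tau|\asymp T$, the third derivative test gives $B_j(\tau)\ll Q^{1/6}$. Apply the mean value theorem for Dirichlet polynomials, first in its dual form and then to $B_3B_4$. This gives
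\[
\sum_q|W_q|^2\ll1+\frac{T+Q}T\int_{|\tau|\asymp T}|B_1B_2B_3B_4|^2d\tau\ll Q^{5/3+O(\kappa_1)}.
\]
Thus $\E_q|\mathcal T|\ll Q^{-1/6+O(\kappa_1)}$, which is negligible. From now on $\sum v_j<2-\kappa_1$.

\subsection{The bilinear range}
Suppose that the $v_j$ can be split into two groups, each with sum at most $1-\Delta$. The smaller sum is at most $1-\kappa_1/2$. The coefficients of the two corresponding products of blocks have $\ell^2$ norm $\ll\LL^C$. So $\mathcal T$ is negligible by \eqref{gauss} and Theorem \ref{bilinear}.

\subsection{The remaining range}
Now every splitting has a group with sum exceeding $1-\Delta$. We use four splittings, together with $v_1+v_2+v_5\le\sigma\le1+\Delta$.
\begin{itemize}
\item Since $v_3+v_4\le1-\kappa_1/2$, we have $v_1+v_2+v_5>1-\Delta$. Hence $v_3-v_4<2\Delta$.
\item It follows that $v_2+v_3\le1-\kappa_1/2+\Delta$, so $v_1+v_4+v_5>1-\Delta$. Hence $v_2-v_4<2\Delta$.
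\item The splitting $\{1,2\},\{3,4,5\}$ gives $v_5<2\Delta$ or $v_1-v_3<2\Delta$.
\item The splitting $\{1,5\},\{2,3,4\}$ gives $v_2<2\Delta$ or $v_4>1/4$. The former puts every $v_j$ within $O(\Delta)$ of $0$ or $1$, which is excluded.
\end{itemize}
So $v_4>1/4$, and $v_4$ determines the other $v_j$ up to $O(\Delta)$ in at most two ways. There are therefore $O(\LL(\Delta\LL)^C)$ expressions $\mathcal T$ left. Every index belongs to one of the sets $\{1,2,5\}$, $\{1,3,5\}$, $\{1,4,5\}$. Each of these has sum at most $1+\Delta$, and its complement has sum at most $1-\kappa_1/2+\Delta$.

Let $\mathcal P$ be the set of primes in $(Q^{2\Delta},Q^{\kappa_1/10}]$, and let $\omega(n)$ count the primes of $\mathcal P$ dividing $n$. We use Ramar\'e's identity, as in \cite{MR}:
\[
1=\mathbf 1_{\omega(n)=0}+\sum_{pm=n,\ p\in\mathcal P}\frac1{1+\omega(m)}+O\big(\mathbf 1_{p^2\mid n\text{ for some }p\in\mathcal P}\big).
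\]
Insert this in each of the five blocks in turn, continuing each time with the first summand.

The third summand gives a product whose coefficients satisfy $\sum|b_n|^2\ll\LL^CQ^{-\Delta}$. It is negligible by \eqref{sep} and \eqref{LS}. In the second summand, localize $p$ dyadically and separate $p$ from $m$ by Mellin inversion. Then move $p$ from a three-element group containing the index to the complementary group. The two groups now have lengths $\ll Q^{1-\Delta}$ and $\ll Q^{1-\kappa_1/3}$, so Theorem \ref{bilinear} shows that this part is negligible too.

In the part that is left, all five variables have $\omega(n_j)=0$. By Shiu's bound \cite{Shiu}, the coefficients of the product satisfy
\[
\sum_n|b_n|^2\ll\prod_{j=1}^5\frac1{N_j}\sum_{\substack{n\le4N_j\\\omega(n)=0}}\tau_5(n)\ll\prod_{j=1}^5\frac{(\Delta\LL)^5}{\log4N_j}\ll(\Delta\LL)^C\LL^{-4},
\]
where $\tau_5$ is the five-fold divisor function. By \eqref{sep} and \eqref{LS}, this part of $\mathcal T$ has average modulus $\ll(\Delta\LL)^C\LL^{-3/2}$. The sum over all remaining $\mathcal T$ is $\ll(\log\LL)^C\LL^{-1/2}$. This proves part (2). \qed

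\section{The lower bound for the mollified moment}\label{sec6}

Let $E_j=E_j(s_0;1,y)$, where $y\ge\max D_j$. Expand $[M_j]_{S_0}$ and apply Theorem \ref{twisted}. The main term of $\E_\chi[L_jM_j]_{S_0}$ is $\sum_{|S|=2}\theta_S\alpha_S\beta_S$, where
\[
\alpha_S=\E_X\,X(D_S)\ov{X(D_{S_0})}\,[M_j]_{S_0}[E_j]_S,\qquad\beta_S=\prod_{p>y}\Big(1+\sum_{i\notin S,\,j\in S}\frac{\chi_i\ov{\chi_j}(p)}p+O(p^{-2})\Big).
\]
The ratio $[E_j]_S/[E_j]_{S_0}$ has modulus $1$. By Lemma \ref{model}(3) we may therefore replace $M_j$ by $E_j^{-1}$, changing $\alpha_S$ by $O(2^{-K})$. The expectation then factors over the primes, and every factor has modulus at most $1$. For $p>\max D_j$, Taylor expansion shows that the factor is
\[
1-\frac{|b_S(p)|^2}p+O(p^{-3/2}),\qquad b_S=\sum_{j\in S_0\setminus S}\chi_j-\sum_{j\in S\setminus S_0}\chi_j.
\]
Thus, for any $a_0\ge\max D_j$,
\begin{equation}\label{alpha}
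\alpha_{S_0}=1+O(2^{-K}),\qquad\alpha_S\ll2^{-K}+\exp\Big(-\sum_{a_0<p\le y}\frac{|b_S(p)|^2}p\Big).
\end{equation}
So far the argument applies to both $r=4$ and $r=5$.

\begin{proof}[Proof of Theorem \ref{lb}]
For small $\eta$ the twists are at most $Q^{\kappa_0}$. By Theorem \ref{twisted}(1), the total error is $o(1)$ outside a set of $O(Q^{1-5\kappa_0})$ primes, which does not depend on the data.

Put $a_0=q^{\sqrt\delta}$, and let $\xi=\chi_i\ov{\chi_j}$ with $i\ne j$. For $a_0\le a<b\le\infty$ we have the standard relation
\[
\sum_{a<p\le b}\frac{\xi(p)}p=-\int_{1+1/\log b}^{1+1/\log a}\frac{L'}L(u,\xi)\,du+O(1).
\]
By \cite[Theorem 11.4]{MV}, the integrand is $O(\log a_0)$, plus $1/(u-\beta)$ if there is a real zero $\beta>1-1/\log a_0$. So the real part of the sum is always bounded above, and the sum is $O(1)$ unless $\{i,j\}=\{1,2\}$.

Hence $|\beta_S|\ll1$ for all $S$, and $|\beta_{S_0}|\gg1$, with absolute constants. Now let $S\ne S_0$ and expand $|b_S|^2$. The diagonal terms give $2$, unless $S=\{1,2\}$. In that case they give $4$, and the pair $\{1,2\}$ contributes at least $-2$. So the prime sum in \eqref{alpha} is at least $2\log(1/\eta)-O(1)$, and $\alpha_S\ll\eta^2$. For small $\eta$ the term $S_0$ dominates.
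\end{proof}

\section{The proof of Theorems \ref{main} and \ref{five}}\label{sec7}

Let $\mathcal N$ be the set of even primitive $\chi$ with $\prod_jL_j\ne0$, and let $\rho$ be its density.

For Theorem \ref{main} take $\eta=\delta^{1/4}$. Theorems \ref{ub} and \ref{lb} give $c_0\le C\eta^{1/2}+O_\eta(\rho^{1/8})$. Hence $\rho\gg_\delta1$ when $\delta$ is small. We let $\mathcal E$ consist of the small primes and of the exceptional primes for each large $Q=2^k$. \qed

For Theorem \ref{five} we may assume that the $\chi_j$ are distinct, by replacing repetitions with new characters. Take $M_j=M_j(s_0;1,y)$, where $y$ and $K$ are large constants. As $y\to\infty$ we have $\beta_S\to1$, and $\sum_p|b_S(p)|^2/p$ diverges for $S\ne S_0$. By \eqref{alpha} we can fix $y$ and $K$ so that the main term has modulus at least $1/2$.

Theorem \ref{twisted}(2), \eqref{six} and Markov's inequality show that, for all but a proportion $O(\LL^{-1/3})$ of the primes in $[Q,2Q]$,
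\[
|\E_\chi[L_jM_j]_{S_0}|\ge\tfrac14\qquad\text{and}\qquad\E_\chi|L_j|^6\le\LL^{16}\quad(1\le j\le5).
\]
Since $M_j\ll1$, H\"older's inequality gives $1\ll\rho^{1/6}\LL^{80/6}$. \qed

\section{Appendix -- Bilinear forms with hyper-Kloosterman sums}

\begin{thm}\label{bilinear}
Fix $\kappa_2,B>0$. Let $1\le M\le Q^{1-\Delta/2}$ and $1\le N\le Q^{1-\kappa_2}$, where $\Delta=(\log\LL)^3/\LL$. For large $Q$, every prime $q\in[Q,2Q]$, and $q\nmid c$,
\[
\Big|\sum_{m\le M}\sum_{n\le N}\alpha_m\beta_n\Kl_3(cmn)\Big|\le q^{1/2}\LL^{-B}\|\alpha\|_2\|\beta\|_2.
\]
\end{thm}

\begin{lem}\label{cycle}
Let $h\ge2$ and $c_i,d_i\in\mathbb F_q^\times$, with indices modulo $h$. Then
\[
\sum_{x_1,\dots,x_h\in\mathbb F_q^\times}\prod_ie(c_ix_i/q)\Kl_3(d_ix_ix_{i+1})\ll_hq^{h/2}.
\]
\end{lem}
\begin{proof}
We use the following theorem of Adolphson--Sperber and Denef--Loeser \cite{AS,DL}. Let $g$ be a Laurent polynomial over $\mathbb F_q$ in $n$ variables, and suppose that the convex hull $\Gamma$ of $0$ and its exponents has dimension $n$. Suppose that, for each face not containing $0$, the part of $g$ on that face has no critical point in $(\ov{\mathbb F}_q^\times)^n$. Then $|\sum_{\mathbf x\in(\mathbb F_q^\times)^n}e(g(\mathbf x)/q)|\le n!\operatorname{Vol}(\Gamma)q^{n/2}$.

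Our sum is $q^{-h}$ times such a sum, with $n=3h$ and
\[
g=\sum_i\Big(c_ix_i+u_i+v_i+\frac{d_ix_ix_{i+1}}{u_iv_i}\Big).
\]
A face not containing $0$ is given by $\lambda=1$, where $\lambda$ is a linear form that is at most $1$ on all the exponents. The values of $\lambda$ on the last three monomials in the $i$th bracket add up to $\lambda(x_i)+\lambda(x_{i+1})\le2$. So at most two of the three lie on the face. Any two from each bracket, together with all the $x_i$, form a basis of the exponent lattice. The exponents on the face are therefore linearly independent modulo $q$, which excludes critical points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bilinear}]
Suppose that $\|\alpha\|_2=\|\beta\|_2=1$ and that the sum has modulus $\gamma\sqrt q$ with $\gamma>\LL^{-B}$. Let $k=\lceil2/\kappa_2\rceil$, and let $n_0$ be the least integer with $2^{n_0}\ge\LL^{4kB+1}$.

\emph{Many large singular values.} Each $n\le N$ has at most $2\LL$ prime factors. By averaging, there is a product $d$ of $n_0$ distinct primes, among the first $\lceil\LL^{2B+2}\rceil$, with $\sum_{(n,d)>1}|\beta_n|^2\le\gamma^2/4$. Note that $\log d\ll(\log\LL)^2$.

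Let $T$ be the matrix $q^{-1/2}\Kl_3(c\ov dxy)$, indexed by $x,y\in\mathbb F_q^\times$. Evaluating on multiplicative characters shows that $T$ is unitary on functions of mean zero and multiplies constants by $-q^{-3/2}$. The same is true with $c$ in place of $c\ov d$. So we may delete the $\beta_n$ with $(n,d)>1$ and keep a sum of modulus at least $\gamma\sqrt q/2$.

For $f\mid d$, define vectors $\alpha^f,\beta^f$ by placing $\alpha_m$ at $md/f$ and $\beta_n$ at $nf$. Each pair gives this same bilinear sum for $T$. Moreover, the $2^{n_0}$ vectors $\beta^f$ have disjoint supports. Put
\[
J=\Big\lfloor\frac q{10dM}\Big\rfloor\ge Q^{\Delta/3},\qquad J'=\Big\lfloor\frac q{10dN}\Big\rfloor\ge Q^{\kappa_2/2},\qquad\phi_J(x)=\Big|\frac1J\sum_{j=1}^Je(jx/q)\Big|^2.
\]
Then $\phi_J\ge1/2$ on $[1,dM]$ and $\phi_{J'}\ge1/2$ on $[1,dN]$. Regard functions as diagonal matrices, and consider the Hermitian matrix
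\[
\mathcal H=\phi_{J'}^{1/2}\,T^*(\phi_J-1/J)T\,\phi_{J'}^{1/2}.
\]
The vectors $g_f=\phi_{J'}^{-1/2}\beta^f$ are orthogonal. They satisfy $\|g_f\|_2^2\le2$ and $\langle\mathcal Hg_f,g_f\rangle\ge\gamma^2/8-1/J\ge\gamma^2/10$. Hence
\begin{equation}\label{trace}
\tr\mathcal H^{2k}\ge2^{n_0}(\gamma^2/20)^{2k}\gg_k\LL.
\end{equation}

\emph{The trace is bounded.} Let $U_b$ be multiplication by $e(bx/q)$, and put $V_a=T^*U_aT$. The Fourier coefficients of $\phi_J$ form a probability measure, with mass $1/J$ at $0$ and at most $1/J$ at each point. So $\tr\mathcal H^{2k}$ is the expectation of
\[
\mathbf 1_{a_1\cdots a_{2k}\ne0}\ \tr\big(U_{b_1}V_{a_1}\cdots U_{b_{2k}}V_{a_{2k}}\big)
\]
for independent random $a_i,b_i\in\mathbb F_q$, where each value of $b_i$ has probability at most $1/J'$.

A rank one change of norm at most $1$ makes $T$ unitary, and alters such a trace by $O(k)$. Up to $O(k)$, the trace therefore depends only on the conjugacy class of the word in the free product $\mathbb F_q*\mathbb F_q$. If the word is non-trivial, reduce it cyclically. A single letter has trace $O(1)$. A longer reduced word has trace $O_k(1)$ by Lemma \ref{cycle}, since $\ov{\Kl_3(x)}=\Kl_3(-x)$.

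Now suppose that the word is trivial, and put $s_i=b_1+\dots+b_i$. Its image in the wreath product $\mathbb F_q\wr\mathbb F_q$ shows that $\sum_{i:s_i=s}a_i=0$ for every $s$. As no $a_i$ vanishes, every value of the $s_i$ is repeated. So at least $k$ of the $s_i$ equal an earlier one, an event of probability $O_k(J'^{-k})$. Therefore $\tr\mathcal H^{2k}\ll_k1+qJ'^{-k}\ll_k1$, which contradicts \eqref{trace}.
\end{proof}

\end{document}
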